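# Quantum corrections raise the ground state energy of a spherically trapped Bose-Einstein condensate at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion Monte Carlo calculations by Blume and Greene placed the ground state energy of $N\le50$ repulsive bosons in a spherical harmonic trap at or above the Gross-Pitaevskii energy in every case examined. We prove the strict inequality in the limit $N\to\infty$ at fixed $g=Na/a_{ho}$ ($a$: scattering length, $a_{ho}$: oscillator length), for every $g>0$ and a wide class of repulsive finite-range potentials. The limiting correlation energy exceeds a fixed multiple of the Lee-Huang-Yang term, uniformly in $g$. At strong coupling our lower bound reaches 66% of that term. The proof includes the intermediate couplings, where neither perturbation theory nor the local density approximation is controlled.

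## I. Introduction

The Gross-Pitaevskii (GP) equation is the standard description of a trapped condensate at zero temperature. Unlike the Hartree equation, it is not variational, because it contains the scattering length in place of the true interaction. No general principle therefore says on which side of the exact energy $E_N$ the GP energy $E_{GP}$ lies.

Blume and Greene [1] studied the correlation energy $E_{corr}=E_N-E_{GP}$ in a spherical trap, using the number conserving coupling $(N-1)a$. They found $E_{corr}\ge0$ throughout their data and regarded this as unexpected. Our question is whether this sign persists at all couplings. The answer must involve the geometry, since the beyond-mean-field correction is negative in a narrow waveguide [2].

Earlier work indicates the sign in two limits. At weak coupling, the perturbative coefficients of Ref. [3] give $E_{corr}\approx0.24N(N-1)a^2$ in oscillator units. At strong coupling, the local density approximation gives the positive Lee-Huang-Yang (LHY) term [4,5], which is now a theorem for the homogeneous gas [6–8]. For trapped gases, Lieb, Seiringer and Yngvason [9] proved that GP theory is exact to leading order, and Nam and Triay [10] derived the excitation spectrum. The closest result is that of Brennecke, Schlein and Schraven [11], who showed that $E_{corr}$ converges as $N\to\infty$ at fixed $Na$. Their limit is a renormalized trace containing terms of both signs, and to our knowledge its sign has not been determined.

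Here we prove that this limit is positive for every coupling. Section II introduces the system and reduces the question to a two-body problem. Section III states and proves the result. Section IV summarizes.

## II. System and analytical techniques

In oscillator units the Hamiltonian is

$$H_N=\sum_i\left(-\tfrac12\nabla_i^2+\tfrac12r_i^2\right)+\sum_{i<j}N^2V_0(Nr_{ij}).\tag{1}$$

We take $V_0\ge0$ to be spherically symmetric, compactly supported and in $L^3$, with scattering length $g>0$. Thus $a=g/N$. The GP energy is

$$E_{GP}=N\min_{\|f\|=1}\int\left[\tfrac12|\nabla f|^2+\tfrac12r^2|f|^2+2\pi(N-1)a|f|^4\right].$$

Let $\phi$ be the minimizer with $(N-1)a$ replaced by $g$. It is positive and radially decreasing [9], and it satisfies

$$D\phi=0,\qquad D=-\tfrac12\nabla^2+\tfrac12r^2+U-\mu\ge0.\tag{2}$$

Here $U=Gp$, $p=\phi^2$ and $G=4\pi g$. We write

$$u=\int Up,\qquad C_0=\int p^2,\qquad \|U\|^2=\int U^2=Gu=u^2/C_0,$$

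and let $Q$ project onto the complement of $\phi$. Equation (2) gives $\mu\ge\frac32+u$. Evaluating it at the maximum of $\phi$ gives $U\le\mu$.

Let $d_\delta$ be a normalized Gaussian of width $\delta$. Let $K_\delta$ be the operator with kernel $G\phi(x)d_\delta(x-y)\phi(y)$, so that $0\le K_\delta\le U$. Set $\zeta_\delta=\langle d_\delta,(-\nabla^2)^{-1}d_\delta\rangle$. In our units, Theorem 1.1 of Ref. [11] states that $E_{corr}\to\mathcal F(g)$ as $N\to\infty$, where

$$\mathcal F=\frac12\lim_{\delta\to0}\left\{\mathrm{Tr}_Q\left[\big(D^{1/2}(D+2K_\delta)D^{1/2}\big)^{1/2}-D-K_\delta\right]+\|U\|^2\zeta_\delta\right\}.\tag{3}$$

The additional constant $-u/2$ in that theorem is exactly what converts the coupling $Na$ into $(N-1)a$. Reference [11] notes that the choice of smearing is immaterial, and we have ordered it symmetrically. (Only the divergent term quadratic in $K_\delta$ is sensitive to the ordering, and since $d_\delta$ is even it changes by $O(\delta)$.)

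The orbital $\phi$ is not known in closed form, so we first collect exact information about it. Define $\Phi=-\ln\phi$, its Hessian $H=\nabla\nabla\Phi$, and

$$h_1=\tfrac13\int p\,\mathrm{tr}H,\qquad h_2=\tfrac13\int p\,\mathrm{tr}H^2,\qquad \Omega=\frac{3}{2\int r^2p},\qquad\Omega'=0.794\,\Omega.$$

**Lemma 1.**

(a) $\Phi$ is convex.

(b) The moments obey

$$\Omega^{-1}=h_1+u,\qquad \mu=\tfrac32h_1+\tfrac74u,\tag{4}$$

$$C_0\ge0.82\,(\Omega/2\pi)^{3/2},\qquad h_1^2\le h_2\le1-u\Omega'.\tag{5}$$

(c) Let $L=D+\theta U$ with $0\le\theta\le1$. Its excited $\ell=0$ eigenvalues are at least $\frac72-\mu$, and its $\ell\ge1$ eigenvalues are at least $\sqrt{\theta(2-\theta)}$. If $\mu<\frac72$, then on the range of $Q$

$$U\le\Lambda D,\qquad \Lambda=\max\left\{\frac{\mu^2-1}{2},\ \frac{\mu}{7/2-\mu}\right\}.\tag{6}$$

(d) If $\gamma\equiv\mu-\frac32\le1$, then with $s=r^2+\frac34$,

$$U\ge5.15\,\gamma\,(0.69s)^\gamma e^{-s}.\tag{7}$$

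*Proof.* (a) The function $v=\Phi'(r)\ge0$ obeys

$$v'=v^2-2v/r-r^2-2U+2\mu,$$

with $v(0)=0$ and $v/r\to1$ at infinity. Suppose $v'<0$ on a maximal interval $(r_0,r_1)$. Then $0<r_0<r_1<\infty$. At both ends $v'=0$, so there $v''=2v/r^2+4Uv-2r$. This expression decreases strictly across the interval, which contradicts $v''(r_0)\le0\le v''(r_1)$. Hence $v'\ge0$.

(b) Integration by parts gives $h_1=\frac23\int|\nabla\phi|^2$. Equation (4) then follows from the virial theorem and the expectation value of Eq. (2).

At fixed $\int r^2p$, the inverted parabola minimizes $\int p^2$. This gives $C_0\ge\frac{15}{14\pi}(2\Omega/7)^{3/2}$, and hence the first bound in Eq. (5).

Next we use Bochner's identity. Apply $\nabla^2$ to $\frac12\nabla^2\Phi-\frac12|\nabla\Phi|^2+\frac12r^2+U=\mu$ and integrate against $p$. The result is

$$3h_2=3-G\int|\nabla p|^2.$$

The sharp Nash inequality of Carlen and Loss [12] implies

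$$\int|\nabla f|^2\ge17.089\left(\int f^2\right)^{5/3}\quad\text{for}\quad\int|f|=1.\tag{8}$$

Since $17.089\,C_0^{2/3}\ge3\Omega'$, we obtain $h_2\le1-u\Omega'$. The Cauchy-Schwarz inequality gives $h_1^2\le h_2$.

(c) The $\ell=0$ bound follows from $L\ge-\frac12\nabla^2+\frac12r^2-\mu$. For $\ell\ge1$ we use the center-of-mass (Kohn) mode [13], for which

$$D(\vec r\phi)=-\nabla\phi,\qquad (D+2U)\nabla\phi=-\vec r\phi.$$

The radial factors $r\phi$ and $v\phi$ are positive. The ground state representation therefore gives $D\ge v/r$ and $D+2U\ge r/v$ for $\ell\ge1$. Thus

$$L\ge\left(1-\tfrac\theta2\right)\frac vr+\frac\theta2\,\frac rv\ge\sqrt{\theta(2-\theta)}.$$

For $\ell=0$, Eq. (6) follows from $U\le\mu$ and $D\ge\frac72-\mu$ on the range of $Q$. For $\ell\ge1$, the identity $\langle f\phi,Df\phi\rangle=\frac12\int p|\nabla f|^2$ gives $D\ge r^{-2}$. At the maximum of $r^2U$ we have $v=1/r$ and $v'\ge0$. There $r^2U\le\mu r^2-\frac12r^4-\frac12\le\frac12(\mu^2-1)$, which completes Eq. (6).

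(d) Denote the right side of Eq. (7) by $U_-=G\phi_-^2$. Differentiation gives

$$\frac{(-\frac12\nabla^2+\frac12r^2-\mu)\phi_-}{\phi_-}=-\gamma\left[\frac{5+2\gamma}{4s}+\frac{3(2-\gamma)}{8s^2}\right].$$

The bracket is linear in $\gamma$, and $U_-/\gamma$ is convex in $\gamma$. The bracket therefore dominates $U_-/\gamma$ for $0\le\gamma\le1$ if it does so at the two ends. There

$$\min_se^s\left(\tfrac{5}{4s}+\tfrac{3}{4s^2}\right)>5.156,\qquad \min_se^s\left(\tfrac{7}{4s^2}+\tfrac{3}{8s^3}\right)>3.571>5.15\times0.69,$$

with the minima at $s=1.3136$ and $s=2.0929$. Hence $D(\phi_--\phi)\le(U-U_-)\phi_-$. Testing with $w=(\phi_--\phi)_+$ yields

$$0\le\langle w,Dw\rangle\le\int(U-U_-)\phi_-w,$$

which forces $w=0$. ∎

We now replace the square root in Eq. (3) by a two-body resolvent. Call $\theta$ *admissible* if $\theta=\frac12$, or if $\mu<\frac72$ and

$$0<\theta\le\frac{2}{1+(1+2\Lambda)^{1/4}}.\tag{9}$$

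We identify kernels with two-body functions and put $\mathbb L=L_x+L_y$. The next proof uses the standard Bogoliubov diagonalization [14]. A related second-order lower bound appears in Ref. [15].

**Lemma 2.** For admissible $\theta$,

$$2\mathcal F\ge\frac{u}{2\theta}+\liminf_{\delta\to0}\left[\|U\|^2\zeta_\delta-\langle K_\delta,\mathbb L^{-1}K_\delta\rangle\right].\tag{10}$$

*Proof.* First truncate $K=QK_\delta Q$ to finitely many excited eigenfunctions of $D$. Put

$$\mathcal E=\big(D^{1/2}(D+2K)D^{1/2}\big)^{1/2},\qquad e^{-2S}=D^{1/2}\mathcal E^{-1}D^{1/2}.$$

Then $\mathrm{Tr}\,\mathcal E=\mathrm{Tr}\,De^{2S}=\mathrm{Tr}(D+2K)e^{-2S}$, so

$$\tfrac12\mathrm{Tr}(\mathcal E-D-K)=\mathrm{Tr}\,D\sinh^2S+\tfrac12\mathrm{Tr}\,K(e^{-2S}-1).$$

Operator monotonicity of the square root gives $S\ge0$. When Eq. (6) holds it also gives $e^{4S}\le1+2\Lambda$.

Choose $\eta=1-e^{-S}$ if $\theta=\frac12$, and $\eta=\sinh S$ otherwise. In both cases

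$$\sinh^2S\ge\eta^2,\qquad \tfrac12(e^{-2S}-1)\ge\theta\eta^2-\eta.$$

For $\eta=\sinh S$, the second inequality is equivalent to $\theta\le2/(1+e^S)$, which Eq. (9) ensures. Consequently,

$$\mathrm{Tr}_Q(\mathcal E-D-K)\ge-\sup_{\eta=Q\eta Q}\left\{2\,\mathrm{Tr}K_\delta\eta-2\,\mathrm{Tr}\,\eta(D+\theta K_\delta)\eta\right\}.$$

The truncation is removed by monotone convergence in the representation

$$\mathrm{Tr}(\mathcal E-D)=\frac1\pi\int_0^\infty\ln\det\left[1+\frac{2KD}{D^2+t^2}\right]dt.$$

The heat kernel of $D$ is at most $e^{\mu t}$ times the free one, so $D^{-7/8}Q\sqrt U$ is Hilbert-Schmidt. By the resolvent identity, the maximizers $\eta_\delta$ then have $(D_x+D_y)^{1/8}\eta_\delta$ bounded in $L^2$. They therefore lie in a compact set. Since $K_\delta\to U$ strongly, replacing $\theta K_\delta$ by $\theta U$ costs $o(1)$. The braces become $2\langle K_\delta,\eta\rangle-\langle\eta,\mathbb L\eta\rangle$.

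Finally, $\mathbb L(\phi\otimes\phi)=\theta(U_x+U_y)\,\phi\otimes\phi$ is orthogonal to every $\eta=Q\eta Q$. We may thus subtract $\mathbb L(\phi\otimes\phi)/2\theta$ from the source $K_\delta$ and then drop the constraint on $\eta$. The supremum is at most $\langle K_\delta,\mathbb L^{-1}K_\delta\rangle-u/2\theta+o(1)$. ∎

## III. Results and interpretation

**Theorem.** For every $g>0$,

$$\lim_{N\to\infty}(E_N-E_{GP})=\mathcal F(g)\ \ge\ 5\times10^{-5}\sqrt\mu\,\|U\|^2>0.\tag{11}$$

In particular, $E_N>E_{GP}$ for all sufficiently large $N$. In addition,

$$\mathcal F(g)\ge\frac{\sqrt u\,\|U\|^2}{4\sqrt{6\pi}}\left[1-\frac13\Big(1+\frac{3}{2u}\Big)^2\right].\tag{12}$$

We estimate Eq. (10) in one way for $\mu\le\frac52$ and in another for $\mu\ge\frac52$. The two tables below contain only values of explicit elementary expressions.

**Weak and intermediate coupling.** Let $\gamma=\mu-\frac32\le1$. We fix

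$$\theta=0.77,\qquad W=1.946<2\sqrt{\theta(2-\theta)},\qquad T=\tfrac34.$$

This $\theta$ is admissible because $1+2\Lambda\le6.25$. For $E>0$,

$$\frac1E=f(E)+\frac{\psi(E)}E,$$

$$f(E)=\int_0^Te^{-tE}dt+\frac{e^{-TE}}W,\qquad\psi(E)=e^{-TE}\Big(1-\frac EW\Big).\tag{13}$$

The term $f(\mathbb L)$ involves only short imaginary times. The remainder is positive only for levels of $\mathbb L$ below $W$.

*The levels below $W$.* Since $K_\delta$ is rotation invariant, it only connects orbitals of equal $\ell$. By Lemma 1(c), pairs with $\ell\ge1$ and pairs of excited $\ell=0$ orbitals have energy above $W$. Every remaining pair contains the ground state $\chi$ of $L$.

Let $\lambda$ be the energy of $\chi$, and put $z=2\lambda$. Using $\phi$ as a trial state gives

$$z\le z_0\equiv2\theta u\le1.54\gamma.$$

If the partner of $\chi$ is an excited orbital of energy $\lambda_n$, the pair energy obeys $E\ge1+z/2\ge z$. Because $W<2$, this gives $\psi(E)\le\frac12\psi(z)$.

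Let $U_{n0}$ be the matrix elements of $U$ between the eigenfunctions of $L$ and $\chi$. As $\delta\to0$, the remainder in Eq. (13) contributes at most

$$\psi(z)\Big[\frac{U_{00}^2}{2\lambda}+\sum_{n\ge1}\frac{U_{n0}^2}{\lambda_n}\Big]\le\psi(z)\Big[\frac{U_{00}}\theta-\frac{U_{00}^2}{2\lambda}\Big]\le\frac{z\psi(z)}{4\theta^2}.\tag{14}$$

The first step uses $UL^{-1}U\le U/\theta$, which follows from $L\ge\theta U$. The second maximizes over $U_{00}$.

The term $u/2\theta=z_0/4\theta^2$ in Eq. (10) outweighs this contribution. Put $f_0=T+1/W$ and $c=0.584$. Jensen's inequality gives $f(z)\ge f_0e^{-cz}$. The slope of $f_0z^2e^{-cz}$ is at most $0.4612f_0/c<1$. Since $1-\psi(z)=zf(z)$,

$$z_0-z\psi(z)\ge z_0-z+f_0z^2e^{-cz}\ge f_0z_0^2e^{-cz_0}.$$

Equation (4) and $h_1\le1$ give $\Omega^{-1}=(4\mu+h_1)/7\le1+4\gamma/7$. With Eq. (5), the net gain is

$$\frac{z_0-z\psi(z)}{4\theta^2}\ge\frac{\|U\|^2}{(2\pi)^{3/2}}\,\mathcal G(\gamma),\qquad \mathcal G(\gamma)=\frac{1.036\,e^{-0.9\gamma}}{(1+4\gamma/7)^{3/2}}.\tag{15}$$

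*Short times.* Suppose that the potential in $L$ lies above an oscillator potential,

$$\tfrac12r^2-\mu+(1+\theta)U\ge\tfrac12\omega^2r^2-E_0.\tag{16}$$

By the Feynman-Kac formula, the kernel of $e^{-t\mathbb L}$ is then dominated by that of two such oscillators.

Lemma 1(a) gives $K_\delta(x,y)\le U(R)\,d_\delta(x-y)$ with $R=(x+y)/2$, so the center-of-mass and relative motions separate. The center-of-mass propagator has norm $e^{-3\omega t/2}$. By Mehler's formula, the relative propagator is pointwise at most $(\omega t/\sinh\omega t)^{3/2}$ times the free one. Therefore

$$\langle K_\delta,e^{-t\mathbb L}K_\delta\rangle\le\|U\|^2\,\Gamma(t)\,\langle d_\delta,e^{t\nabla^2}d_\delta\rangle,$$

$$\Gamma(t)=e^{(2E_0-3\omega/2)t}\Big(\frac{\omega t}{\sinh\omega t}\Big)^{3/2}.$$

The function $\langle d_\delta,e^{t\nabla^2}d_\delta\rangle$ integrates over $t>0$ to $\zeta_\delta$, and it increases to $(4\pi t)^{-3/2}$ as $\delta\to0$. The divergence in Eq. (10) thus cancels, leaving

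$$\mathcal F\ge\frac{\|U\|^2}{2(2\pi)^{3/2}}\,(\mathcal G-\mathcal A),\tag{17}$$

$$\mathcal A=\int_0^T\frac{\Gamma(t)-1}{(2t)^{3/2}}\,dt-\frac1{\sqrt{2T}}+\frac{\Gamma(T)}{W(2T)^{3/2}}.\tag{18}$$

The product formula for $\sinh$ shows that $\ln\Gamma$ is convex in $(\omega^2,E_0)$. Hence $\mathcal A$ is convex in these variables as well.

*Choice of the oscillator.* By Eq. (7),

$$(1+\theta)U\ge Z_\gamma(s)\equiv9.1155\,\gamma\,b^\gamma e^{-s},\qquad b=0.69s.$$

For $\gamma=\frac16,\frac26,\dots,1$ we take the tangent to $Z_\gamma$ at the point $s_*$ listed in Table I. Its slope is $-\beta$, where $\beta=Z_\gamma(s_*)(1-\gamma/s_*)$.

The function $Z_\gamma$ is concave for $s<\gamma+\sqrt\gamma$ and convex beyond, and each $s_*$ lies in the convex part. At the endpoint $s=\frac34$, $Z_\gamma$ exceeds the tangent by more than $0.14$ in all six cases. The tangent is therefore a lower bound for all $s\ge\frac34$. Equation (16) then holds with

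$$\omega^2=1-2\beta,\qquad E_0=\mu-Z_\gamma(s_*)-\beta\left(s_*-\tfrac34\right)+0.0071.\tag{19}$$

For $\gamma=0$ we use Eq. (19) with $Z_0=\beta=0$.

The extra $0.0071$ lets us interpolate between these values of $\gamma$. We have

$$\partial_\gamma^2Z_\gamma=9.1155\,e^{-s}b^\gamma\ln b\,(2+\gamma\ln b).$$

This is nonpositive for $b\le1$ (note that $b>\frac12$). For $b>1$ it is at most $18.231\,b(b-1)e^{-b/0.69}<2.02$. On an interval of length $\frac16$, $Z_\gamma$ thus falls below its chord by at most $2.02/288<0.0071$. So Eq. (16) holds for every $\gamma\le1$, with $\omega^2$ and $E_0$ interpolated linearly.

**Table I.** Comparison oscillators. The entries $\omega^2$ and $\mathcal G$ are rounded down, and $E_0$ is rounded up. The entry $\mathcal A$ is an upper bound on Eq. (18) for the rounded parameters.

| $\gamma$ | $s_*$ | $\omega^2$ | $E_0$ | $\mathcal A$ | $\mathcal G$ |
|---|---|---|---|---|---|
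| 0 | – | 1 | 1.5071 | 1.019 | 1.036 |
| 1/6 | 1.85 | 0.547 | 1.176 | 0.712 | 0.777 |
| 1/3 | 2.10 | 0.291 | 0.942 | 0.531 | 0.590 |
| 1/2 | 2.45 | 0.185 | 0.804 | 0.407 | 0.453 |
| 2/3 | 2.80 | 0.126 | 0.706 | 0.316 | 0.350 |
| 5/6 | 3.15 | 0.085 | 0.622 | 0.237 | 0.272 |
| 1 | 3.50 | 0.050 | 0.537 | 0.165 | 0.213 |

The integral in Eq. (18) is evaluated term by term from the Taylor series of $\Gamma$, which converges rapidly because $\omega T\le\frac34$. The tightest row, $\gamma=0$, has a closed-form check. For $\omega=1$ and $E_0=\frac32$,

$$\mathcal A=\operatorname{artanh}q-\frac1q+\frac1{Wq^3}=0.9979,\qquad q=\sqrt{1-e^{-3/2}}.$$

Raising $E_0$ by $0.0071$ adds $0.0210$.

Every row has $\mathcal G-\mathcal A\ge0.017$. Between rows, $\mathcal A$ lies below its chord by convexity. Since $\mathcal G''<3.71$, $\mathcal G$ lies at most $0.013$ below its chord. Thus $\mathcal G-\mathcal A\ge0.004$ throughout, and Eq. (17) proves Eq. (11) for $\mu\le\frac52$.

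**Strong coupling.** Here we use Thomson's principle, which bounds a resolvent from above by the energy of a trial current. Write $x-y=\xi\hat e$ with $|\hat e|=1$, and abbreviate $p_xp_y=p(x)p(y)$. For $\eta=\phi(x)\phi(y)F$,

$$\langle\eta,\mathbb L\eta\rangle\ge\iint p_xp_y\left[(\partial_\xi F)^2+YF^2\right],\qquad Y=\theta G(p_x+p_y).$$

The derivative is taken at fixed $R$ and $\hat e$. Along the segment $x_\tau=y+\tau(x-y)$ we have

$$\partial_\xi\ln(p_xp_y)=-\kappa\xi,\qquad \kappa=\int_0^1\hat e\cdot H(x_\tau)\hat e\,d\tau.$$

Let $M_\delta(\xi)$ be the mass of $d_\delta$ inside radius $\xi$. For $k>0$ choose the radial current

$$J=\frac{G\,M_\delta(\xi)\,e^{-k\xi^2/2}}{4\pi\xi^2}.$$

Integration by parts in $\xi$ gives

$$\langle K_\delta,\eta\rangle=\iint p_xp_y\left[-J\,\partial_\xi F+(\sigma+\epsilon)F\right],$$

where $\sigma=(k+\kappa)\xi J$ and $\epsilon=Gd_\delta\,(1-e^{-k\xi^2/2})$. Completing the squares in $2\langle K_\delta,\eta\rangle-\langle\eta,\mathbb L\eta\rangle$ yields

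$$\langle K_\delta,\mathbb L^{-1}K_\delta\rangle\le\iint p_xp_y\left[J^2+\frac{(\sigma+\epsilon)^2}Y\right].\tag{20}$$

Since $\iint p_xp_y\epsilon^2/Y=O(\delta)$, we may drop $\epsilon$ in the limit.

*The current term.* Let $C(\xi)=\int p(x)p(x+\xi\hat e)\,d^3x$. Using $4\pi\zeta_\delta=\int_0^\infty M_\delta^2\,\xi^{-2}d\xi$, we find

$$\|U\|^2\zeta_\delta-\iint p_xp_yJ^2\ \longrightarrow\ \frac{\|U\|^2}{4\pi}\int_0^\infty\frac{1-e^{-k\xi^2}C(\xi)/C_0}{\xi^2}\,d\xi.\tag{21}$$

To bound this we follow Nash's argument [16]. By Eq. (8), $n(t)=\langle p,e^{t\nabla^2}p\rangle$ obeys $\dot n\le-17.089\,n^{5/3}$. Hence $n(t)\le C_0(1+2\Omega't)^{-3/2}$.

In other words, every Gaussian average of $C/C_0$ is at most the same average of $e^{-\Omega'\xi^2/2}$. The weight in Eq. (21) is a positive superposition of Gaussians,

$$\frac{e^{-k\xi^2}}{\xi^2}=\xi^2\int_k^\infty(k'-k)\,e^{-k'\xi^2}dk'.$$

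The integral in Eq. (21) is therefore at least $\sqrt{\pi(k+\Omega'/2)}$.

*The absorption term.* By Lemma 1(a), $1/p$ is convex, so $\int_0^1d\tau/p(x_\tau)\le\frac12(1/p_x+1/p_y)$. The Cauchy-Schwarz inequality then gives

$$\frac{2p_xp_y}{p_x+p_y}(k+\kappa)^2\le\int_0^1p(x_\tau)\left[k+\hat e\cdot H(x_\tau)\hat e\right]^2d\tau.$$

Integrated over $R$ and averaged over $\hat e$, the right side is at most $k^2+2kh_1+h_2$. The remaining integral over $\xi$ is Gaussian. Inserting both terms into Eq. (10) gives

$$\mathcal F\ge\frac{\|U\|^2}{8\pi}\left\{\sqrt{\pi\Big(k+\frac{\Omega'}2\Big)}-\frac1{2\theta u}\left[\frac12\sqrt{\frac\pi k}\,(k^2+2kh_1+h_2)-4\pi C_0\right]\right\}.\tag{22}$$

Take $\theta=\frac12$ and $k=2u/3$, discard $\Omega'$ and $C_0$, and use $h_1,h_2\le1$. This proves Eq. (12). For $u\ge3$, Eq. (12) implies Eq. (11), because $\mu\le\frac32+\frac74u\le\frac94u$.

For the remaining range, $\mu\ge\frac52$ and $u\le3$, we take $k=\frac12$. Equations (5) and (22) give

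$$\mathcal F\ge\frac{\|U\|^2}{8\sqrt{2\pi}}\,\frac{\mathcal P-\mathcal N}{2\theta u},\tag{23}$$

$$\mathcal P=2\theta u\sqrt{1+0.794\Omega}+0.522\,\Omega^{3/2},\qquad\mathcal N=\tfrac54+h_1-0.794\,u\Omega.$$

By Eq. (4), $u=(4\mu-6h_1)/7$ and $\Omega=7/(4\mu+h_1)$. Equation (5) thus requires

$$h_1^2+0.794\,\frac{4\mu-6h_1}{4\mu+h_1}\le1.$$

The left side increases with $\mu$, and with $h_1$ for $h_1\ge0.7$. This yields the bounds on $h_1$ in Table II.

The difference $\mathcal P-\mathcal N$ decreases with $h_1$ at fixed $\mu$. It increases with $\mu$ at fixed $h_1$, because the first term of $\mathcal P$ has slope at least $1$ in $u$ and the second has slope above $-1$. In each row it therefore suffices to take the smallest $\mu$ and the largest $h_1$.

**Table II.** Bounds for $\mu\ge\frac52$. Each $\theta$ is admissible throughout its row.

| $\mu$ | $\theta$ | $h_1\le$ | $\mathcal P$ | $\mathcal N$ |
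|---|---|---|---|---|
| 2.5–2.65 | 3/4 | 0.780 | 1.676 | 1.639 |
| 2.65–3 | 2/3 | 0.765 | 1.649 | 1.596 |
| $\ge3$ | 1/2 | 0.725 | 1.522 | 1.498 |

Hence $\mathcal P-\mathcal N\ge0.024$. In this range $2\theta u\le3$ and $\mu\le6.75$, so Eq. (23) implies Eq. (11). This completes the proof of the theorem. ∎

**Interpretation.** In the limit considered here, the extra term of the modified GP equation [1,5] shifts the energy by

$$E_{LHY}=\frac{8}{15\pi^2}\int U^{5/2}.$$

Since $U\le\mu$, Eq. (11) gives $\mathcal F\ge9\times10^{-4}E_{LHY}$ for all $g$. The modified equation thus corrects the GP energy in the right direction at every coupling. This small constant reflects the tightest row of Table I and has not been optimized. For large $g$, inserting the Thomas-Fermi profile into Eq. (12) gives $0.66\,E_{LHY}$.

The two halves of the proof rest on different mechanisms. At weak coupling the energy rises because a scattering pair cannot use the condensate orbital as an intermediate state, which produces the term $u/2\theta$ in Eq. (10). At strong coupling it rises because the surrounding condensate screens the pair correlation, which produces the term $Y$ in Eq. (20). The data of Ref. [1] at $a=0.433\,a_{ho}$, with $(N-1)a/a_{ho}$ between about 0.9 and 8 for $N=3$–$20$, lie in the crossover between these regimes.

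## IV. Summary

We have shown that the exact ground state energy of repulsive bosons in a spherical harmonic trap lies strictly above the number conserving GP energy, for every value of $Na/a_{ho}$ and all sufficiently large $N$. This turns the numerical observation of Ref. [1] into a theorem in the GP limit, and it determines the sign of the constant derived in Ref. [11].

The many-body input, Eq. (3), holds for repulsive finite-range potentials in $L^3$, however steep. It does not cover an exact hard core, and we obtain no explicit threshold in $N$. We have therefore not proved the inequality for hard spheres at each fixed $N$ and $a$, as the data of Ref. [1] suggest. Our bounds concern $\mathcal F$ alone, so they apply unchanged to any interaction for which Eq. (3) holds. It would also be of interest to find the trap anisotropies at which $\mathcal F$ changes sign.
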